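\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\ts}{\theta^*}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\tmin}{\theta^*_{\min}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\mnorm}[1]{|\!|\!| #1 |\!|\!|_\infty}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of Ising Model Selection Consistency\\
for $\ell_1$-Regularized Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of an Ising graph with $p$ nodes and maximum
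degree $d$ by $\ell_1$-regularized logistic regression at each node.
Ravikumar, Wainwright and Lafferty showed that $n=\Omega(d^3\log p)$
samples suffice when the population Fisher information satisfies
eigenvalue and incoherence conditions. We give a proof of about one
page, using the mean value theorem, the optimality conditions of the
convex program, and Hoeffding's inequality. It does not localize the
estimate, and it does not establish incoherence of the sample Fisher
matrix. The same argument removes their upper bound on the eigenvalues
of the covariance matrix, and shows that $n=\Omega(d^2\log p)$ samples
suffice under the population assumptions when the edge weights are
$\Omega(1/\sqrt d)$. The regularization parameter in the 2008 statement
has to be adjusted, as we show by an example.
\end{abstract}

\section{Introduction}

A Markov random field describes the conditional independences of a
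random vector by means of an undirected graph. In \emph{graphical model
selection} the graph is unknown, and one asks how many independent
samples $n$ are needed to find it, in terms of the number of nodes $p$
and the maximum degree $d$. For Gaussian fields, \citet{MB06} estimated
each neighborhood by a sparse linear regression. For the Ising model,
\citet{RWL08,RWL10} used $\ell_1$-regularized logistic regression. They
proved that it recovers the signed graph from $n=\Omega(d^3\log p)$
samples, under conditions on the population Fisher information.

Their proof rests on the primal-dual witness method of \citet{W09} and
uses seven lemmas. Most of the work goes into two tasks. The first is
\emph{localization}: the estimate is confined to a small ball by
controlling the Hessian throughout that ball, after which a Taylor
remainder can be bounded. The second is \emph{transfer}: the population
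assumptions are shown to hold for the sample Fisher matrix. This
requires perturbation bounds for a random inverse, and costs $d^3\log p$
samples however strong the edges are.

Later work has organized the deterministic part of the argument.
\citet{B10} proves sign consistency for fixed designs using
self-concordance. \citet{LST15} and \citet{LSRC15} give general theorems
for regularized $M$-estimators whose Hessians are controlled on a
neighborhood of the true parameter. All three assume incoherence of the
sample Hessian, so the transfer remains to be done. The extension of
\citet{CLWZ12} to models with covariates retains the factor $d^3$. A
different line of work dispenses with incoherence
\citep{VMLC16,WSD19}. It thresholds the estimated weights, and its sample
sizes are exponential in the total interaction strength at a node, so it
does not yield the theorem considered here.

The contribution of this paper is a proof in which neither task arises.
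We bound the Taylor remainder of the gradient by the inner product of the
estimation error with the change in the gradient. On the true
neighborhood, the optimality conditions already show that this change is
small. The remainder is therefore bounded by a small multiple of the
error, rather than by its square, however large the error may be. The
difference between the sample and population Fisher matrices contributes
a term of the same form. Both terms are absorbed in one linear
inequality, and only the population matrix is ever inverted.

The ingredients have precedents. Our remainder bound
(Lemma~\ref{LemRem}) is a variant of a self-concordance inequality of
\citet[Appendix~B]{B14}, and one side of its scalar form appears in
\citet[Lemma~9]{FACF20}. \citet{RWRY11} run a witness argument with the
population Hessian for Gaussian models, where the Hessian does not depend
on the data. Entrywise comparison of sample and population matrices is
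familiar from the Lasso \citep{vdGB09}, as is the use of fitted values to
prove uniqueness \citep{T13}. What we add is the observation that the
remainder bound and the optimality conditions together make the whole
analysis linear. We are also not aware of an earlier proof of the
$d^2\log p$ scaling under these population assumptions alone.

Section~\ref{SecBack} defines the model and the estimator.
Section~\ref{SecMain} states the main result and compares it with the
original. The proof consists of a deterministic part in
Section~\ref{SecFixed} and a union bound in Section~\ref{SecConc}.
Section~\ref{SecEx} gives the example concerning the regularization
parameter, and Section~\ref{SecEnd} concludes.

\paragraph{Notation:} We write $\Eh$ for the average over the $n$
samples, $\Lambda_{\min}$ for the smallest eigenvalue, and
$\mnorm{A}=\max_j\sum_k|A_{jk}|$, so that
$\|Av\|_\infty\le\mnorm{A}\|v\|_\infty$. A set used as a subscript
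selects coordinates. Empty vectors and matrices have norm zero, and
conditions on empty matrices are vacuous.

\section{Background and problem formulation}
\label{SecBack}

\subsection{Ising model selection}

Let $G=(V,E)$ be a graph on $p\ge2$ nodes with maximum degree $d\ge1$.
We observe $n$ independent samples from the distribution
\[
\Prob(x)\;\propto\;\exp\Big\{\sum_{(s,t)\in E}\ts_{st}x_sx_t\Big\},
\qquad x\in\{-1,1\}^p,
\]
where $\ts_{st}=\ts_{ts}$ is nonzero on edges and zero on all other
pairs. The aim is to recover the edges together with their signs. We set
$\tmin:=\min_{(s,t)\in E}|\ts_{st}|$.

\subsection{Logistic regression at a node}

Fix a node $r$, and let $S$ be its set of neighbors, so that $|S|\le d$.
Vectors and matrices will be indexed by $V\setminus\{r\}$, and $S^c$ is
the complement of $S$ in this set. We abbreviate $Y=X_r$,
$Z=(X_t)_{t\ne r}$ and $\ts=(\ts_{rt})_{t\ne r}$. Then
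\[
\Prob[Y=y\mid Z]=\frac{\exp(y\ip{\ts}{Z})}{2\cosh\ip{\ts}{Z}},
\qquad \E[Y\mid Z]=\tanh\ip{\ts}{Z}.
\]
For a regularization parameter $\lambda>0$, the estimate at $r$ solves
\begin{equation}
\label{EqProg}
\min_{\theta\in\mathbb{R}^{p-1}}\big\{\ell(\theta)+\lambda\|\theta\|_1\big\},
\qquad
\ell(\theta):=\Eh\big[\log(2\cosh\ip{\theta}{Z})-Y\ip{\theta}{Z}\big].
\end{equation}
The loss is convex and nonnegative, so the minimum is attained. Its
gradient is
\begin{equation}
\label{EqGrad}
\nabla\ell(\theta)=\Eh\big[(\tanh\ip{\theta}{Z}-Y)\,Z\big].
\end{equation}
We write $\{\Gh=G\}$ for the event that, at every node, the solution
of~\eqref{EqProg} is unique and has the same zeros and signs as $\ts$.

\section{Theoretical guarantees}
\label{SecMain}

\subsection{Assumptions}

With $\eta:=1-\tanh^2\ip{\ts}{Z}\in(0,1]$, the population and sample
Fisher information matrices at node $r$ are
\[
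Q^*:=\E[\eta\,ZZ^T],\qquad Q^n:=\Eh[\eta\,ZZ^T].
\]
We assume that the following conditions of \citet{RWL08} hold at every
node, with constants $\Cmin>0$ and $\alpha\in(0,1]$.

\paragraph{[A1] Dependency:} $\Lambda_{\min}(Q^*_{SS})\ge\Cmin$.

\paragraph{[A2] Incoherence:}
$\mnorm{Q^*_{S^cS}(Q^*_{SS})^{-1}}\le1-\alpha$.

\medskip\noindent
Their version of A1 also bounds the eigenvalues of $\E[ZZ^T]$ by a
constant $D_{\max}$. We do not need this.

\subsection{Statement of main result}

\begin{theorem}
\label{ThmMain}
Suppose that A1 and A2 hold, and that
\begin{equation}
\label{EqWindow}
\frac{16}{\alpha}\sqrt{\frac{\log p}{n}}\;\le\;\lambda\;\le\;
\frac{\alpha\Cmin}{24\,d}.
\end{equation}
Then, with probability at least
$1-2\exp(-\alpha^2n\lambda^2/128-3\log p)$, the program~\eqref{EqProg}
has a unique solution $\that$ at every node, and this solution satisfies
\begin{equation}
\label{EqConcl}
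\that_{S^c}=0\qquad\text{and}\qquad
\|\that-\ts\|_2\le\frac{2\sqrt d\,\lambda}{\Cmin}.
\end{equation}
\end{theorem}

On this event no false edge is selected, and every edge with
$|\ts_{rt}|>2\sqrt d\,\lambda/\Cmin$ is selected with the correct sign.
The main theorem of \citet{RWL08}, with its regularization parameter
corrected, is the case $k=3$ of the following consequence.

\begin{corollary}
\label{CorMain}
Suppose that A1 and A2 hold. Given $c>0$, set
\[
b:=\Cmin\min\{\alpha/24,\;c/3\},\qquad
L:=\frac{256}{\alpha^2b^2},\qquad K:=\frac{\alpha^2b^2}{128}.
\]
Let $k\in\{2,3\}$, and suppose that $n>Ld^k\log p$ and
$\tmin\ge c\,d^{-(k-1)/2}$. Then the interval
$\frac{16}{\alpha}\sqrt{(\log p)/n}\le\lambda\le b\,d^{-k/2}$ is
nonempty, and $\Prob[\Gh\ne G]\le2p^{-5}$ for every $\lambda$ in it. At
its upper endpoint,
\begin{equation}
\label{EqRate}
\Prob[\Gh\ne G]\;\le\;2\exp\Big(-K\frac{n}{d^k}-3\log p\Big).
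\end{equation}
\end{corollary}

\begin{proof}
The interval is nonempty by the choice of $L$. Each of its points
satisfies~\eqref{EqWindow} and
$2\sqrt d\,\lambda/\Cmin\le\frac23\tmin$, so~\eqref{EqConcl} gives the
correct signs. The quantity $\alpha^2n\lambda^2/128$ equals $2\log p$ at
the lower endpoint and $Kn/d^k$ at the upper one.
\end{proof}

\paragraph{Remarks:} (a) Theorem~1 of \citet{RWL08} assumes
$n>Ld^3\log p$ and $\tmin=\Omega(1/d)$, and asserts the
rate~\eqref{EqRate} with $k=3$ for $\lambda=2\sqrt{(\log p)/n}$. (The
event printed there is $\Gh=G$, a misprint for its complement.)
Corollary~\ref{CorMain} has the same sample size, signal strength and
rate, but a different $\lambda$. The constant $2$ becomes $16/\alpha$,
and the exponential rate is obtained for $\lambda=\Theta(d^{-3/2})$,
which has the order $\sqrt{(\log p)/n}$ when $n=\Theta(d^3\log p)$.
Section~\ref{SecEx} shows that the constant $2$ does not give
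consistency, and that no constant gives the exponential rate for all $n$.

(b) The journal version \citep[Theorem~1]{RWL10} makes a similar
correction. It takes
$\lambda\ge\frac{16(2-\alpha)}{\alpha}\sqrt{(\log p)/n}$, has failure
probability $2\exp(-Kn\lambda^2)$, and detects weights of size at least
$10\sqrt d\,\lambda/\Cmin$. Theorem~\ref{ThmMain} gives these conclusions
throughout the range~\eqref{EqWindow}. The journal statement displays no
upper bound on $\lambda$, but the original argument also needs
$\lambda d$ to be small \citep[Lemmas~3 and~4]{RWL08}. We make no claim
for larger $\lambda$.

(c) The case $k=2$ is the scaling that \citet[Proposition~1]{RWL08}
obtain when A1 and A2 are imposed on $Q^n$. Here it follows from the
assumptions on $Q^*$.

\subsection{Optimality conditions and the witness}

By convexity, $\theta$ solves~\eqref{EqProg} if and only if, for every
coordinate $j$,
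\begin{equation}
\label{EqKKT}
|\partial_j\ell(\theta)|\le\lambda,\qquad\text{and}\qquad
\partial_j\ell(\theta)=-\lambda\sign(\theta_j)\ \text{ if }\theta_j\ne0.
\end{equation}
As in \citet{W09}, our candidate solution is a minimizer of the objective
over vectors supported on $S$. Such a vector exists, and it
satisfies~\eqref{EqKKT} for $j\in S$. We will check~\eqref{EqKKT} on
$S^c$.

\section{Analysis for a fixed sample}
\label{SecFixed}

In this section the node and the data are fixed. We write
$W:=\nabla\ell(\ts)$ and $\epsilon:=\alpha\lambda/4$.

\begin{proposition}
\label{PropFixed}
Suppose that A1 and A2 hold and that $0<\lambda d\le\alpha\Cmin/24$. If
every entry of $W$ and of $Q^n-Q^*$ is at most $\epsilon$ in absolute
value, then~\eqref{EqProg} has a unique solution, and it
satisfies~\eqref{EqConcl}.
\end{proposition}

\subsection{Key technical result}

\begin{lemma}
\label{LemRem}
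For every $\Delta\in\mathbb{R}^{p-1}$, the vector
$D:=\nabla\ell(\ts+\Delta)-\nabla\ell(\ts)$ satisfies
\[
\|D-Q^n\Delta\|_\infty\;\le\;2\ip{\Delta}{D}.
\]
\end{lemma}

\begin{proof}
Put $a=\ip{\ts}{Z}$, $t=\ip{\Delta}{Z}$ and
$\delta=\tanh(a+t)-\tanh a$. By the mean value theorem,
$\delta=t(1-\tanh^2\xi)$ for some $\xi$ between $a$ and $a+t$. Since
$\tanh$ is increasing and $|\tanh|\le1$,
\[
|\delta-\eta t|=|t|\,|\tanh\xi+\tanh a|\,|\tanh\xi-\tanh a|
\le2|t||\delta|=2t\delta .
\]
By~\eqref{EqGrad}, we have $D-Q^n\Delta=\Eh[(\delta-\eta t)Z]$ and
$\ip{\Delta}{D}=\Eh[t\delta]$. The claim follows because the entries of
$Z$ are $\pm1$.
\end{proof}

\subsection{Proof of Proposition~\ref{PropFixed}}

Let $\that$ minimize the objective in~\eqref{EqProg} over vectors
supported on $S$, and define
\[
\Delta:=\that-\ts,\qquad g:=\nabla\ell(\that),\qquad R:=g-Q^*\Delta.
\]
Since $\Delta$ is supported on $S$ and $\|g_S\|_\infty\le\lambda$, we
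have $\ip{\Delta}{g-W}\le(\lambda+\epsilon)\|\Delta\|_1$. Write
$R=W+(Q^n-Q^*)\Delta+(g-W-Q^n\Delta)$, and apply Lemma~\ref{LemRem} to
the last term. As $\epsilon\le\lambda/4$, this gives
\begin{equation}
\label{EqLinear}
\|R\|_\infty\;\le\;\epsilon+\epsilon\|\Delta\|_1
+2(\lambda+\epsilon)\|\Delta\|_1
\;\le\;\epsilon+3\lambda\sqrt d\,\|\Delta\|_2 .
\end{equation}

\paragraph{Error bound:} From $Q^*_{SS}\Delta_S=(g-R)_S$, condition A1
and~\eqref{EqLinear}, we obtain
\[
\Cmin\|\Delta\|_2\;\le\;\sqrt d\,(\lambda+\|R\|_\infty)
\;\le\;\tfrac54\sqrt d\,\lambda+3\lambda d\,\|\Delta\|_2 .
\]
Since $3\lambda d\le\Cmin/8$, it follows that
$\|\Delta\|_2\le2\sqrt d\,\lambda/\Cmin$. Thus $\that$
satisfies~\eqref{EqConcl}. Substituting in~\eqref{EqLinear} yields
$\|R\|_\infty\le\epsilon+6\lambda^2d/\Cmin\le\alpha\lambda/2$.

\paragraph{Dual feasibility:} We have
$g_{S^c}=Q^*_{S^cS}(Q^*_{SS})^{-1}(g-R)_S+R_{S^c}$, so A2 gives
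\begin{equation}
\label{EqStrict}
\|g_{S^c}\|_\infty\;\le\;(1-\alpha)\Big(\lambda+\frac{\alpha\lambda}{2}\Big)
+\frac{\alpha\lambda}{2}\;=\;\Big(1-\frac{\alpha^2}{2}\Big)\lambda\;<\;\lambda .
\end{equation}
Hence $\that$ satisfies~\eqref{EqKKT} in every coordinate, and
solves~\eqref{EqProg}.

\paragraph{Uniqueness:} Let $\that+v$ be any solution. Then
$\ip{v}{Z}=0$ on every sample, since otherwise the strict convexity of
$\log\cosh$ would give $\that+v/2$ a smaller objective value. Therefore
$\nabla\ell(\that+v)=g$ and $Q^nv=0$. The first identity, together
with~\eqref{EqKKT} and~\eqref{EqStrict}, forces $v_{S^c}=0$. The second,
together with A1, then gives
\[
\Cmin\|v\|_2^2\;\le\;v^T(Q^*-Q^n)v\;\le\;\epsilon\|v\|_1^2
\;\le\;\epsilon d\,\|v\|_2^2 .
\]
Since $\epsilon d<\Cmin$, we conclude that $v=0$. \qed

\section{Entrywise concentration and proof of Theorem~\ref{ThmMain}}
\label{SecConc}

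We use the inequality of \citet{H63}: an average of $n$ independent
random variables, each confined to an interval of length $2$, deviates
from its mean by more than $\epsilon$ with probability at most
$2e^{-n\epsilon^2/2}$.

This applies to each entry of $Q^n-Q^*$, because
$\eta Z_jZ_k\in[-1,1]$. It also applies to each entry of $W$,
conditionally on the $n$ sampled values of $Z$: the summands
$(\tanh\ip{\ts}{Z}-Y)Z_j$ are then independent with mean zero, and each
takes two values at distance $2$. Over all nodes there are fewer than
$p^3$ entries to control. Set $u:=\alpha^2n\lambda^2/128$, so that
$n\epsilon^2/2=4u$, and $u\ge2\log p$ by~\eqref{EqWindow}. The hypotheses
of Proposition~\ref{PropFixed} therefore hold at every node, except with
probability at most
\[
2p^3e^{-4u}\;\le\;2e^{-u-3\log p}.
\]
This completes the proof of Theorem~\ref{ThmMain}. \qed

\section{An example on the choice of regularization}
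\label{SecEx}

The following example justifies Remark~(a), and plays no part in the
proof above. Let $\Phi$ denote the standard normal distribution function.

\begin{proposition}
\label{PropEx}
Let $G$ consist of $p/3$ disjoint paths on three nodes, with
$\tanh\ts_{st}=1/2$ on every edge. Then A1 and A2 hold with $\alpha=1/2$
and with $\Cmin$ independent of $p$, and the eigenvalues of $\E[ZZ^T]$
are at most $3$. If $\lambda=\kappa\sqrt{(\log p)/n}$ for a constant
$\kappa>0$, then for each fixed $p$,
\begin{equation}
\label{EqEx}
\limsup_{n\to\infty}\;\Prob[\Gh=G]\;\le\;
\Phi\Big(\frac{2\kappa}{3}\sqrt{\log p}\Big)^{p/3}.
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{AppEx}. Here $d=2$ and $\tmin$ is
constant, so all the hypotheses of \citet[Theorem~1]{RWL08} hold for
large $n$. The right side of~\eqref{EqEx} is less than one. Hence, for
every $\kappa$, the failure probability stays bounded away from zero as
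$n\to\infty$ with $p$ fixed, and cannot obey~\eqref{EqRate}. For
$\kappa=2$ we have $1-\Phi(\frac43\sqrt{\log p})=p^{-8/9+o(1)}$, so the
right side tends to zero as $p\to\infty$. With this constant, the method
fails with probability tending to one if $n$ grows fast enough with $p$.

\section{Conclusion}
\label{SecEnd}

We have derived the consistency of neighborhood logistic regression from
the linear bound~\eqref{EqLinear}, which controls the nonlinearity of the
loss and the randomness of the design together. The argument uses only
that the covariates lie in $[-1,1]$ and that the response is logistic, so
it applies to any regression with these properties. It does not settle
the conjecture of \citet{RWL08} that the threshold is
$n=\Theta(d\log p)$ when $\tmin$ is bounded away from zero. With $\lambda$
of order $\sqrt{(\log p)/n}$, the product $\lambda d$ is large in that
regime, and the last term of~\eqref{EqLinear} can no longer be absorbed.

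\appendix

\section{Proof of Proposition~\ref{PropEx}}
\label{AppEx}

Different paths are independent, and every spin has mean zero. On a path
$r$--$s$--$t$, the products $X_rX_s$ and $X_sX_t$ are independent signs,
each with mean $1/2$ and variance $3/4$.

We first check the assumptions. At every node, $Q^*_{SS}$ does not depend
on $p$, and it is positive definite because $\eta>0$ and the model has
full support. The rows of $Q^*_{S^cS}$ indexed by other paths vanish,
which gives A2 at a middle node. At an end node $r$ we have $\eta=3/4$,
and the one remaining row gives $Q^*_{ts}/Q^*_{ss}=\E[X_sX_t]=1/2$.
Finally, $\E[ZZ^T]$ is block diagonal, with positive semidefinite blocks
of trace at most $3$.

Now write $\muh_{jk}=\Eh[X_jX_k]$. If $\Gh=G$, the solution at the end
node $r$ has a single nonzero coordinate $\that_s>0$. With
$\tau=\tanh\that_s$, the conditions~\eqref{EqKKT} at $s$ and $t$ give
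\[
\tau-\muh_{rs}=-\lambda,\qquad \tau\muh_{st}-\muh_{rt}\ge-\lambda .
\]
Eliminating $\tau$, we find that
\begin{equation}
\label{EqNec}
\sqrt n\,(\muh_{rt}-\muh_{rs}\muh_{st})\;\le\;
\kappa\sqrt{\log p}\,(1-\muh_{st}).
\end{equation}
The left side is $\sqrt n$ times the sample covariance of the independent
variables $X_rX_s$ and $X_sX_t$. By the central limit theorem and
Slutsky's lemma, it converges in distribution to a centered normal
variable with standard deviation $3/4$. The right side converges in
probability to $\frac{\kappa}{2}\sqrt{\log p}$. The probability
of~\eqref{EqNec} thus tends to $\Phi(\frac{2\kappa}{3}\sqrt{\log p})$.
Choosing one end of each path gives $p/3$ independent events of this
form, all of which are necessary for $\Gh=G$. This proves~\eqref{EqEx}.
\qed

\end{document}
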